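\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{defi}[equation]{Definition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the Ghioca--Tucker--Zieve theorem]
{A short proof of the Ghioca--Tucker--Zieve theorem on endomorphisms of
semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghioca, Tucker and Zieve proved an analogue of the Mordell--Lang conjecture for
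orbits under commuting algebraic group endomorphisms of a semiabelian variety.
It applies when the Jacobians are diagonalizable, when the target is a connected
one-dimensional subgroup, and when the ambient group is one-dimensional or the
square of such a group. We give a short proof of the full theorem. It uses no
$p$-adic analysis, no reduction to isogenies, and no induction on the dimension
or on the number of maps. Instead, it applies one elementary lemma about
commuting self-maps of a set to several different sets.

Nous donnons une d\'emonstration courte, sans analyse $p$-adique, du
th\'eor\`eme de type Mordell--Lang de Ghioca, Tucker et Zieve pour les
endomorphismes des vari\'et\'es semi-ab\'eliennes.
\end{abstract}


\maketitle


\section{Introduction}

The Mordell--Lang conjecture concerns \emph{semiabelian varieties}, the
commutative algebraic groups obtained by extending an abelian variety by a torus
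$\bG_m^k$. It was established by Laurent \cite{Laurent} for tori, by Faltings
\cite{Faltings} for abelian varieties, and by Vojta \cite{Vojta} and McQuillan
\cite{McQuillan} in general. We use it in the following form.

\begin{thm}
\label{ML}
Suppose that $V$ is a closed subvariety of a complex semiabelian variety $G$,
and that $\Gamma\subset G(\bC)$ is a finitely generated group. Then
$V\cap\Gamma$ is covered by finitely many translates of connected algebraic
subgroups of $G$, each translate being contained in $V$. In particular,
$V\cap\Gamma$ is a finite union of cosets of subgroups of\/ $\Gamma$.
\end{thm}

Ghioca, Tucker and Zieve \cite{GTZ} asked what survives when $\Gamma$ gives way
to an orbit. For algebraic group endomorphisms their question reads as follows.

\begin{question}
\label{question}
Fix a complex semiabelian variety $G$, a point $\alpha\in G(\bC)$, a closed
subvariety $V\subset G$, and commuting algebraic group endomorphisms
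$\Phi_1,\dots,\Phi_r$ of $G$. Put
\[
E=\{(n_1,\dots,n_r)\in\N^r : \Phi_1^{n_1}\cdots\Phi_r^{n_r}(\alpha)\in V\}.
\]
Can $E$ be written as a finite union of sets $u+(\N^r\cap H)$, where $u\in\N^r$
and $H\subset\Z^r$ is a subgroup?
\end{question}

The purpose of this note is to give a short proof of their main result
\cite[Theorem~1.3]{GTZ}.

\begin{thm}[Ghioca--Tucker--Zieve]
\label{main}
The answer to Question~\ref{question} is affirmative in each of the following
cases:
\begin{enumerate}
\item[(a)] every $\Phi_i$ has diagonalizable Jacobian at $0$;
\item[(b)] $V$ is a one-dimensional connected algebraic subgroup of $G$;
\item[(c)] $G=A^j$, with $A$ semiabelian of dimension one and $0\le j\le 2$.
\end{enumerate}
\end{thm}

For $r=1$ no hypothesis is needed, by work of Ghioca and Tucker
\cite{GT07,GT09}; see \cite{BGT} for the extension to \'etale maps. For $r=2$
there are counterexamples on $\bG_m^3$ \cite[Section~6]{GTZ}. Scanlon and
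Yasufuku \cite{SY} showed that the solution set in $\N^r$ of any finite system
of exponential-polynomial equations over the algebraic integers occurs as such a
set $E$.

The only earlier proof of Theorem~\ref{main} known to us is the original one.
It linearizes the problem by means of the $p$-adic exponential of a model of $G$
over $\Z_p$. In preparation, the $\Phi_i$ are made into isogenies by an
induction on $r$, and $\alpha$ is replaced by a multiple through an induction on
$r+\dim V$. These reductions, and the results on subsemigroups of $\N^r$ that
support them, make up most of that proof.

Our argument needs none of this. For commuting self-maps of any set, the
exponents which carry one given element to another form a set of the required
shape; we call such a set of exponents a \emph{fiber}. We show directly that $E$
is a finite union of fibers, by letting the $\Phi_i$ act on other objects
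besides points: on the finite ring $\End(G)/m\End(G)$, on sets of matrices, and
on algebraic subgroups of $G$. The first action takes care of torsion, the
second gives (a) and (c), and the third gives (b). At no stage do the maps have
to be invertible. As in \cite{GTZ}, the one deep input is Theorem~\ref{ML}.

Several ingredients are borrowed, although we prove each of them here. The
description of fibers in Lemma~\ref{fibers}(i) is the argument given for points
of a variety in \cite[Proposition~2.11]{GTZ}. Splitting membership in a coset
into linear equations and congruences, as in Proposition~\ref{reduction}, is the
method used for $r=1$ in \cite{GT07}. The second application of
Theorem~\ref{ML} in (a), and the finiteness argument in an imaginary quadratic
field at the end of (c), are adapted from \cite[Section~5]{GTZ}. What we add is
the use of fibers of auxiliary actions throughout, which removes the inductive
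reductions and lets the linear algebra take place in $\End(G)$ itself.

Section~\ref{actions} treats fibers, and Section~\ref{linear} passes from
subvarieties of $G$ to affine subspaces of $\End(G)\otimes\Q$.
Theorem~\ref{main} is proved in Section~\ref{proofs}.
Section~\ref{remarks} records some further cases covered by the same arguments.

\begin{notation}
We write $\N=\{0,1,2,\dots\}$. Given commuting maps or ring elements
$f_1,\dots,f_r$ and a tuple $n\in\N^r$, we write
$f^n=f_1^{n_1}\cdots f_r^{n_r}$. Varieties may be reducible, and are identified
with their sets of complex points. The ring of algebraic group endomorphisms of
$G$ is $\End(G)$, and the unit group of a ring $R$ is $R^*$.
\end{notation}


\section{Actions of $\N^r$}
\label{actions}

\begin{defi}
A \emph{fiber} is a set of the form $\{n\in\N^r : f^n(x)=y\}$, where
$f_1,\dots,f_r$ are commuting self-maps of some set $X$, and $x,y\in X$. We let
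$\cF$ be the class of finite (possibly empty) unions of fibers.
\end{defi}

\begin{lemma}
\label{fibers}
The following statements hold.
\begin{enumerate}
\item[(i)] Each fiber is a finite union of sets $u+(\N^r\cap H)$, where
$u\in\N^r$ and $H\subset\Z^r$ is a subgroup.
\item[(ii)] The intersection of two members of $\cF$ belongs to $\cF$.
\item[(iii)] Let $f_1,\dots,f_r$ be commuting elements of a ring $R$, let
$y\in R$, and let $T$ be a subgroup of $R^*$. Then $\{n\in\N^r : f^n\in yT\}$ is
a fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F=\{n : f^n(x)=y\}$ and $S=\{n : f^n(y)=y\}$. Since $S$ contains $0$
and is closed under addition, $H=S-S$ is a group. If $n=s-t\in\N^r$ with
$s,t\in S$, then $f^n(y)=f^n(f^t(y))=f^s(y)=y$. Thus $S=\N^r\cap H$. For
$u\in F$ and $k\in\N^r$ we have $f^{u+k}(x)=f^k(y)$, so
\[
F\cap(u+\N^r)=u+S.
\]
It remains to recall Dickson's lemma \cite{Dickson}: any $F\subset\N^r$ is
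covered by finitely many sets $u+\N^r$ with $u\in F$. (This is the Hilbert basis
theorem for the ideal generated by the monomials with exponents in $F$.)

(ii) The intersection of two fibers is a fiber for the product maps on the
product of the two sets.

(iii) The $f_i$ act on the set of subsets of $R$ by left multiplication, and
$f^n\in yT$ if and only if $f^nT=yT$.
\end{proof}

By (i), Theorem~\ref{main} will follow once we show that $E\in\cF$.


\section{A reduction to linear algebra}
\label{linear}

Let $g=\dim G$. The complex exponential map identifies $G$ with $\bC^g/\Omega$
for a discrete subgroup $\Omega\cong\Z^d$. This subgroup spans $\bC^g$ over
$\bC$, because tori and abelian varieties, and therefore $G$, admit no nonzero
holomorphic homomorphism to $\bC$. An endomorphism of $G$ is induced by its
Jacobian at $0$, which is a linear map preserving $\Omega$. Restriction to
$\Omega$ therefore gives an embedding of rings
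\begin{equation}
\label{embedding}
D:=\End(G)\hookrightarrow M_d(\Z).
\end{equation}
In particular, the abelian groups $D$ and
$\Gamma:=\{\psi(\alpha):\psi\in D\}$ are finitely generated.

For a connected algebraic subgroup $B\subset G$, we put
\[
L_B=\{\psi\in D : \psi(\alpha)\in B\}.
\]
This is an additive subgroup of $D$; let $\Q L_B$ be its span in $D\otimes\Q$.

\begin{prop}
\label{reduction}
Suppose that $\{n : \Phi^n\in c+\Q L_B\}\in\cF$ for every $c\in D$ and every
connected algebraic subgroup $B\subset G$. Then $E\in\cF$.
\end{prop}

\begin{proof}
All the points $\Phi^n(\alpha)$ lie in $\Gamma$, so by Theorem~\ref{ML} we may
take $V$ to be a translate of a connected algebraic subgroup $B$. Write $L=L_B$.
Unless $E$ is empty, some $c\in D$ satisfies $c(\alpha)\in V$, and then
$E=\{n : \Phi^n\in c+L\}$.

Let $m$ be the order of the torsion subgroup of $D/L$. Then
$L=\Q L\cap(L+mD)$. Indeed, if $\ell+m\psi\in\Q L$ with $\ell\in L$ and
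$\psi\in D$, then $\psi$ is torsion modulo $L$, and so $m\psi\in L$. Hence
\[
E=\{n : \Phi^n\in c+\Q L\}\cap\{n : \Phi^n\in c+L+mD\}.
\]
The first set is in $\cF$ by assumption. The second is a finite union of fibers
for left multiplication by the $\Phi_i$ on the finite ring $D/mD$, with $x=1$.
Now apply Lemma~\ref{fibers}(ii).
\end{proof}


\section{Proof of the main result}
\label{proofs}

\subsection{Proof of Theorem~\ref{main}(a)}
We verify the hypothesis of Proposition~\ref{reduction}, regarding the elements
of $D$ as integer matrices through \eqref{embedding}. Let
$W=c+\bC L_B\subset M_d(\bC)$. The rational matrices in $W$ are those of
$c+\Q L_B$, so we must show that $\{n : \Phi^n\in W\}\in\cF$.

The Jacobian of $\Phi_i$ is killed by a real polynomial with simple roots,
namely the one whose roots are its eigenvalues and their complex conjugates. A
basis of the discrete group $\Omega$ is linearly independent over the reals, so
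the same polynomial kills the integer matrix $\Phi_i$. Thus the commuting
matrices $\Phi_i$ are diagonalizable over $\bC$. After conjugating them and $W$
by one matrix, we may assume that they lie in the ring $\bC^d$ of diagonal
matrices.

Let $\Lambda\subset\bC^*$ be the group generated by their nonzero entries. For
$I\subset\{1,\dots,d\}$, the elements of $\bC^d$ with support exactly $I$ form a
torus under multiplication. Those whose nonzero entries lie in $\Lambda$ form a
finitely generated subgroup $\Lambda_I$ of this torus, and every $\Phi^n$
belongs to some $\Lambda_I$. By Theorem~\ref{ML}, each $W\cap\Lambda_I$ is a
finite union of cosets $yT_0$ of subgroups $T_0\subset\Lambda_I$. Changing the
entries outside $I$ from $0$ to $1$ turns $T_0$ into a subgroup $T$ of
$(\bC^*)^d$ with $yT=yT_0$. Lemma~\ref{fibers}(iii) finishes the proof. \qed

\subsection{Proof of Theorem~\ref{main}(b)}
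\label{part b}
Let $Z$ be the smallest algebraic subgroup of $G$ containing $\alpha$. Since the
preimage of $V$ under $\Phi^n$ is an algebraic subgroup, $n\in E$ if and only if
$\Phi^n(Z)\subset V$. In that case the algebraic subgroup $\Phi^n(Z)$ is either
all of $V$ or finite. If it is finite, then $\Phi^n(\alpha)$ lies in the torsion
subgroup $\Gamma_{\mathrm{tor}}$ of $\Gamma$, which is a finite group. Therefore
\[
E=\{n : \Phi^n(Z)=V\}\ \cup
\bigcup_{\tau\in V\cap\Gamma_{\mathrm{tor}}}\{n : \Phi^n(\alpha)=\tau\}.
\]
The first set is a fiber for the action on algebraic subgroups of $G$, and the
others are fibers for the action on points. \qed

\subsection{Proof of Theorem~\ref{main}(c)}
\label{part c}
In view of (a), we may assume that $G=A^2$ and that the Jacobian of $\Phi_1$ is
not diagonalizable. Since $A$ is $\bG_m$ or an elliptic curve, the action on its
tangent line identifies $\End(A)$ with an order $\OO$ in a field $K$ which is
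either $\Q$ or imaginary quadratic. Taking Jacobians identifies $D$ with
$M_2(\OO)$, and $D\otimes\Q$ with $M_2(K)$.

Again we verify the hypothesis of Proposition~\ref{reduction}. The scalar
matrices in $D$ preserve the tangent space of the connected group $B$, so they
preserve $B$, and hence $L_B$. Thus $\Q L_B$ is a vector space over $K$.

The matrix $\eps=\Phi_1-\frac12\tr(\Phi_1)\in M_2(K)$ is nonzero and has square
zero, so its centralizer in $M_2(K)$ is the plane $K[\eps]=K\oplus K\eps$. We
may therefore write
\[
\Phi_i=a_i+b_i\eps \qquad\text{and}\qquad \Phi^n=a(n)+b(n)\eps .
\]
Here $a(n)=\prod_i a_i^{n_i}$ belongs to the ring of integers $\OO_K$, because
it is an eigenvalue of $\Phi^n$, which is integral over $\Z$.

Let $W=(c+\Q L_B)\cap K[\eps]$; we must show that $\{n : \Phi^n\in W\}\in\cF$.
This is clear if $W$ is empty, a point, or the whole plane, so let $W$ be an
affine line over $K$. If $0\in W$, then $W=\{0\}\cup yK^*$ for some $y$, and
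Lemma~\ref{fibers}(iii) applies to both pieces. Otherwise
\[
W=\{a+b\eps : pa+qb=1\}
\]
for some $p,q\in K$. If $q=0$, then $W=p^{-1}T$ for the group $T=1+K\eps$, and
Lemma~\ref{fibers}(iii) applies again.

Finally, let $q\ne0$. If $\Phi^n\in W$ and $a(n)\ne0$, then $n_i=0$ whenever
$a_i=0$, and expanding $\Phi^n$ with $\eps^2=0$ gives
\[
\frac1{a(n)}=p+q\,\frac{b(n)}{a(n)}
=p+\sum_{i:\,a_i\ne0}n_i\,\frac{qb_i}{a_i}.
\]
Thus $a(n)$ divides $N$ in $\OO_K$, where the positive integer $N$ is a common
denominator of $p$ and the $qb_i/a_i$. Since $\OO_K^*$ is finite, $N$ has
finitely many divisors. A point $a+b\eps$ of $W$ is determined by $a$, so,
allowing also for $a(n)=0$, only finitely many points $y\in W$ have the form
$\Phi^n$. Each of them contributes one fiber $\{n : \Phi^n=y\}$. \qed


\section{Remarks on the hypotheses}
\label{remarks}

Call a semiabelian variety \emph{simple} if all its proper algebraic subgroups
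are finite. This is the only property of the subgroup $V$ used in
Section~\ref{part b}, so (b) holds for simple semiabelian subvarieties $V$ of
any dimension. If $G$ itself is simple, a case also treated in \cite{GTZ}, then
Theorem~\ref{ML} shows that either $V=G$ or $V\cap\Gamma$ is finite, and
$E\in\cF$ at once.

Likewise, (c) holds for every $G$ of dimension two. By (a) we may suppose that
$\Phi_1$ has Jacobian $a+\eps$, with $a\in\bC$ and $\eps\ne0=\eps^2$. Let
$P\in\Z[X]$ be the minimal polynomial of the algebraic integer $a$. Then
$\nu=P(\Phi_1)$ has Jacobian $P'(a)\eps$, so $\nu\ne0=\nu^2$. It follows that
$A=\nu(G)$ has dimension one and that $\nu$ induces an isogeny $G/A\to A$. Hence
$G$ is a torus or an abelian surface, and it is isogenous to $A^2$ (by
Poincar\'e reducibility in the second case). So Jacobians, in a suitable basis,
again identify $D\otimes\Q$ with $M_2(K)$, and the scalar matrices in $D$ span
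$K$ over $\Q$. The argument of Section~\ref{part c} now applies unchanged. The
examples on $\bG_m^3$ in \cite[Section~6]{GTZ} show that the bound on the
dimension cannot be raised.


\end{document}
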